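\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}\newcommand{\fl}{\mathfrak l}
\newcommand{\cH}{\mathcal H}\newcommand{\cW}{\mathcal W}\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\hol}{\mathrm{hol}}\newcommand{\Hom}{\mathrm{Hom}}

\title{A Torelli Theorem for $T$-Duality over Flag Manifolds}
\author{Claude}
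\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study torus bundles over flag manifolds carrying a locally bi-invariant metric and a geometric gerbe whose curvature is the Cartan form. Compact Lie groups are examples. Each such background has an exactly defined full conformal field theory. We prove that two backgrounds with levels at least five have isomorphic conformal field theories if and only if they are connected by a chain of geometric $T$-dualities along circles. For simply laced groups we also answer the question of Bunke and Nikolaus \cite{BN} about the group structure of the Langlands dual: it is the composition of symmetries of the gerbe.
\end{abstract}

\tableofcontents

\section{Introduction}

$T$-duality relates torus bundles with gerbes whose total spaces may have different topology. It was introduced because $T$-dual backgrounds should define the same quantum field theory. The purpose of this paper is to show, for a class of curved backgrounds, that the two relations coincide.

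\bigskip

We first recall the context. The change of topology was described in \cite{BEM}, \cite{BHM}, and the integral theory, with its isomorphism in twisted $K$-theory, was developed in \cite{BS}, \cite{BRS}. Bunke and Nikolaus \cite{BN} constructed the dual from a geometry on the gerbe, as a space of fibrewise trivializations. Their main example is a compact Lie group fibred over its flag manifold. Waldorf \cite{Wa} incorporated metrics. In these papers the field theory is a motivation and does not enter the theorems.

For flat tori, Kapustin and Orlov \cite{KO} determined when two backgrounds have isomorphic vertex algebras. For curved backgrounds there are results on chiral algebras \cite{LM} and on a nilmanifold \cite{AH}. In physics, the invariance of the field theory under $T$-duality was derived in \cite{RV}, and its global form for Wess--Zumino--Witten (WZW) models in \cite{Ki}, \cite{Ga}, \cite{MMS}. In particular, Gaberdiel \cite{Ga} showed that a WZW model has the same spectrum as an orbifold of itself by a finite subgroup of the maximal torus. Duality groups of current--current deformations are studied in \cite{FR} and, rigorously, by Moriwaki \cite{Mo}.

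\bigskip

Our backgrounds are the quotients $E=(G\times\R^m)/\pi$, where $G$ is compact and simply connected with maximal torus $T_G$, and $\pi$ is a cocompact discrete subgroup of $T_G\times\R^m$. They are torus bundles over $G/T_G$. The metric and the curvature of the gerbe are locally bi-invariant, and they are determined on $G$ by one positive integer, the level, for each simple factor. To such a background $X$ belongs a full conformal field theory $\cH(X)$, in general neither free nor rational. The main result, Theorem \ref{main}, states that if all levels are at least five, then
$$\cH(X)\cong\cH(X')\quad\Longleftrightarrow\quad
\begin{array}{c}\text{$X$ and $X'$ are connected by a chain}\\ \text{of geometric $T$-dualities along circles.}\end{array}$$
The isomorphism on the left is not required to respect any symmetry or fibration. It follows that twisted $K$-theory is an invariant of the abstract field theory. The implication from left to right fails if smaller levels are allowed (Remark \ref{sharp}).

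The implication from right to left holds at all levels. Its mechanism is known from the physics papers above, and our contribution to it is the exact comparison with geometric gerbes. The converse appears to be new. We define $\cH(X)$ by the usual operator construction of an orbifold, and we make no claim about path integrals or about more general bases.

\bigskip

In Sections \ref{class} and \ref{tdual} we attach a lattice to a background and prove that it classifies backgrounds up to $T$-duality. Section \ref{cft} constructs $\cH(X)$, and Section \ref{torelli} recovers the lattice from it. Here we rely on the results on parafermion algebras in \cite{DW}, \cite{ADJR}, \cite{LLS}. The difficulty is to locate the parafermion algebra inside $\cH(X)$, where a priori only an extension of it is visible. We show that the fields corresponding to coordinate functions on the flag manifold are intrinsic, and, in Section \ref{tech}, that they generate this algebra.

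Section \ref{lang} returns to the Langlands dual group, which is a $T$-dual by \cite{DvE}, \cite{BN}. We describe its multiplication in terms of the original gerbe. We also find that at level one $T$-duality leads to the dual group of the metaplectic double cover, in every type except $G_2$.

\section{Classification of backgrounds}\label{class}

Let $G$ be a compact, connected and simply connected Lie group with maximal torus $T_G$, flag manifold $B=G/T_G$, and coroot lattice $Q=\ker(\exp)\subset\ft$. Let $\kappa$ be the inner product on $\fg$ which is $k_i$ times the basic one on the simple factor $\fg_i$. The positive integers $k_i$ are the \emph{levels}.

We choose a Euclidean space $\fa$ and put $V=\ft\oplus\fa$, with inner product $\la\,,\ra$ and dimension $n$. For a full lattice $\Lambda\subset V$ containing $Q$ we set
$$\pi=\Lambda/Q\subset T_G\times\fa\ ,\qquad T=V/\Lambda\ ,\qquad E=(G\times\fa)/\pi\ .$$
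Then $E\to B$ is a principal $T$-bundle. The bi-invariant metric and the form $\lambda(X,Y,Z)=-\frac12\kappa([X,Y],Z)$ descend to $E$. So does the $V$-component $A$ of the left Maurer--Cartan form. It is the connection whose horizontal spaces are orthogonal to the fibres, and
\begin{equation}\label{mom}
\iota_v\lambda=\tfrac12\, d\la v,A\ra\ ,\qquad v\in V\ .
\end{equation}

\begin{ddd}
A background $X$ consists of $(G,T_G,\kappa,\fa,\Lambda)$ and a geometric gerbe $H$ on $E$ with curvature $\lambda$. An isomorphism of backgrounds is an isometric group isomorphism $G\times\fa\to G'\times\fa'$ which matches the maximal tori, the lattices, and the isomorphism classes of the geometric gerbes.
\end{ddd}

Since $H^3(E;\R)=H^3(G;\R)\oplus\bigwedge^3\fa^*$, every gerbe on $E$ which is trivial on the fibres and has class $[\lambda]$ on $G$ admits such a geometry.

By \eqref{mom} the form $\lambda$ vanishes if two arguments are vertical. Hence the holonomy of $H$ over the torus $(s,t)\mapsto e\exp(sw+tv)$, for $w,v\in\Lambda$, does not depend on $e\in E$. It defines an alternating bi-additive map
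$$b:\Lambda\times\Lambda\to\R/\Z\ .$$

\begin{prop}\label{gerbes}
The map $H\mapsto b$ is a bijection between the isomorphism classes of geometric gerbes on $E$ with curvature $\lambda$ and the alternating bi-additive maps satisfying
\begin{equation}\label{bq}
b(q,v)=\tfrac12\la q,v\ra \bmod\Z\ ,\qquad q\in Q\ ,\ v\in\Lambda\ .
\end{equation}
\end{prop}
\begin{proof}
We regard $T$ as a fibre. The space $B$ has only even cells, and the boundary map $\pi_2(B)\to\Lambda$ is injective with image $Q$. Therefore $H_2(T)\to H_2(E)$ is onto. Moreover, $H_3(E,T)$ is generated by the chains $c$ obtained by sweeping a disc $\Delta$, whose boundary is a loop $q\in Q$, along a circle $v\in\Lambda$. By \eqref{mom},
$$\int_c\lambda=\int_\Delta\iota_v\lambda=\tfrac12\la q,v\ra\ .$$
This proves \eqref{bq}. Every $2$-cycle has the form $z+\partial c$ with $z$ in $T$, and its holonomy must be $b(z)+\int_c\lambda$. So $b$ determines $H$. Conversely, if $b$ satisfies \eqref{bq}, then $\int_c\lambda=b(\partial c)$ modulo $\Z$ on $H_3(E,T)$. The same formula then gives a well-defined differential character with curvature $\lambda$.
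\end{proof}

We give $V\oplus V$ the form $(\gamma,\gamma')=\la\gamma_+,\gamma'_+\ra-\la\gamma_-,\gamma'_-\ra$ and write $\gamma_\pm=p\pm\frac12w$. Then $(\gamma,\gamma')=\la p,w'\ra+\la p',w\ra$.

\begin{ddd}
The lattice of the background $X$ is
$$\Gamma=\{\gamma\in V\oplus V\mid w\in\Lambda\ ,\ \la p,v\ra=b(w,v)\bmod\Z\ \text{ for all }v\in\Lambda\}\ .$$
\end{ddd}

This is the Narain lattice of a fibre. It is even because $b$ is alternating. It is unimodular because it meets the diagonal $\{w=0\}$ in the isotropic sublattice $\Lambda^*$, with quotient $\Lambda$. Condition \eqref{bq} says exactly that $\Gamma$ contains $Q\oplus0$, which we denote by $Q$.

Conversely, let $\Gamma\subset V\oplus V$ be an even unimodular lattice which contains $Q$ and meets the diagonal in rank $n$. We put $\Lambda=w(\Gamma)$. By unimodularity the intersection with the diagonal is $\Lambda^*$, so $b(w,v)=\la p,v\ra$ is well-defined modulo $\Z$. It is alternating and satisfies \eqref{bq}. Hence $\Gamma$ is the lattice of a unique background with the given $G,\kappa,\fa$.

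\section{Geometric $T$-duality via lattices}\label{tdual}

The following is the version of the conditions of \cite{Wa} that we need. Let $\fs$ be a Euclidean space with a full lattice $\Lambda_S$. The tori $S=\fs/\Lambda_S$ and $S'=\fs/2\Lambda_S^*$ are dual under the pairing $\frac12\la\,,\ra$. Consider a principal $S$-bundle $E$ and a principal $S'$-bundle $E'$ over the same base $N$. Suppose that they carry invariant metrics which restrict to the metric of $\fs$ on the fibres and induce the same metric on $N$. Let $A_S,A'_S$ be the connections defined by the metrics.

\begin{ddd}
Geometric gerbes $H$ on $E$ and $H'$ on $E'$ are geometrically $T$-dual if on $E\times_NE'$ there is an isomorphism of geometric gerbes
$$u:\mathrm{pr}_E^*H\to\mathrm{pr}_{E'}^*H'\otimes I_\rho\ ,\qquad \rho=\tfrac12\la A'_S\wedge A_S\ra\ .$$
\end{ddd}

For $e'\in E'$ over $m\in N$, the restriction of $u$ to $E_m\times\{e'\}$ gives an isomorphism class $\sigma(e')$ of flat trivializations of $H$ on the fibre $E_m$. The same holds with the two sides exchanged. After trivializing both gerbes over $m$, the map $u$ becomes a line bundle on $S\times S'$ with the curvature of the Poincar\'e bundle. Thus $u$ satisfies the Poincar\'e bundle condition of \cite{BRS}. Moving $e'$ by an element of $S'$ tensors $\sigma(e')$ with the corresponding flat line bundle on $S$. So $\sigma$ identifies $E'$ with the space of fibrewise flat trivializations, which is the dual constructed in \cite{BN}.

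\begin{theorem}\label{dual}
Let $X$ be a background and $S=\fs/\Lambda_S$ a subtorus of $T$ such that $b$ vanishes on $\Lambda_S\times\Lambda_S$. (This holds for every circle.) Then $X$ has a geometric $T$-dual along $S$, unique up to isomorphism. It is the background with lattice $\Gamma'=(1\oplus R)\Gamma$, where $R$ is $-1$ on $\fs$ and $1$ on $\fs^\perp$.
\end{theorem}
\begin{proof}
We write $\parallel$ and $\perp$ for the components in $\fs$ and $\fs^\perp$. The map $1\oplus R$ is given by
$$w'=w^\perp+2p^\parallel\ ,\qquad p'=p^\perp+\tfrac12w^\parallel\ .$$
If $\gamma\in\Gamma$ has $w\in\Lambda_S$, then $p^\parallel\in\Lambda_S^*$ by the hypothesis on $b$. For fixed $w$ all such $p^\parallel$ occur, since $\Lambda^*\to\Lambda_S^*$ is onto. Hence $\Gamma'$ meets the diagonal in rank $n$ and defines a background $X'$, and $\Lambda'\cap\fs=2\Lambda_S^*$. Since $\Lambda+\fs=\Lambda'+\fs$, we have $E/S=E'/S'=:N$ as Riemannian manifolds.

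The connections are $A_S=A^\parallel$ and $A'_S=A'^\parallel$. They have the same curvature $F$. By \eqref{mom} the forms $\lambda-\frac12\la A_S\wedge F\ra$ and $\lambda'-\frac12\la A'_S\wedge F\ra$ are basic. They define the same form on $N$, since they agree on $G\times\fa$. Thus on $C=E\times_NE'$ we get
$$\lambda-\lambda'=\tfrac12\la(A_S-A'_S)\wedge F\ra=d\rho\ .$$

It remains to compare holonomies. As in Proposition \ref{gerbes}, the group $H_2(C)$ is generated by tori in a fibre of $C\to B$. This fibre has the lattice $\{(w,w')\in\Lambda\times\Lambda'\mid w^\perp=w'^\perp\}$, and $\Gamma$ maps onto it by the first paragraph. On the torus spanned by $\gamma_1,\gamma_2\in\Gamma$ we have, modulo $\Z$,
$$b(w_1,w_2)-b'(w'_1,w'_2)=\la p_1,w_2\ra-\la p'_1,w'_2\ra
=\la p_1^\parallel,w_2^\parallel\ra-\la w_1^\parallel,p_2^\parallel\ra=\int\rho\ .$$
So $u$ exists.

For uniqueness consider any dual. Lift a loop in $N$ to a loop in $C$ and sweep it along $v\in\Lambda_S$. The image of this torus in $E'$ is degenerate, so the holonomy of $H$ over it equals $\int\rho$. This determines the holonomy of $A'_S$, hence $E'$ with its connection and metric. The gerbe $H'$ is determined by its pull-back to $C$, because $H_2(C)\to H_2(E')$ is onto.
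\end{proof}

\begin{ddd}
Two backgrounds are $T$-equivalent if they are connected by a chain of isomorphisms and geometric $T$-dualities along circle subgroups of the structure tori.
\end{ddd}

\begin{prop}\label{crit}
The backgrounds $X$ and $X'$ are $T$-equivalent if and only if there are an isometric isomorphism $\varphi:G\times\fa\to G'\times\fa'$ with $\varphi(T_G)=T_{G'}$ and an isometry $\psi:V\to V'$ such that $(\varphi\oplus\psi)\Gamma=\Gamma'$.
\end{prop}
\begin{proof}
Theorem \ref{dual} shows that the condition is necessary. For the converse we may assume that $\varphi$ is the identity.

Call a primitive isotropic sublattice $P\subset\Gamma$ of rank $n$ a \emph{frame}. There is a unique $\psi_P\in O(V)$ such that $1\oplus\psi_P$ maps $P$ into the diagonal. Then $(1\oplus\psi_P)\Gamma$ is the lattice of a background $X_P$. Both $X$ and $X'$ arise in this way.

Suppose that $P\cap P'$ has rank $n-1$. We may take $P$ to be diagonal. Then $P\cap P'$ spans $\{w=0,\ p\perp v\}$ for some primitive $v\in\Lambda$. This subspace lies in exactly two maximal isotropic subspaces, the diagonal and the graph of the reflection in $v^\perp$. So $X_{P'}$ is the dual of $X_P$ along the circle $v$.

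Finally, any two frames are connected by such steps. If $\gamma\in P'\setminus P$, the primitive closure of $(P\cap\gamma^\perp)+\Z\gamma$ is a frame. It meets $P$ in rank $n-1$, and it meets $P'$ in larger rank than $P$ does.
\end{proof}

\begin{rem}
For $G=SU(2)$ and $\fa=0$ the backgrounds are the lens spaces $S^3/\Z_r$ with gerbe class $s$, where $k=rs$. There are two frames, and they exchange $r$ and $s$.

If $G$ has rank at least two and $\fa=0$, there are infinitely many frames. Each pair $(\Lambda,b)$ comes from only finitely many of them, since the stabilizer of $\Gamma$ in $1\times O(V)$ is finite. Hence $|\pi|$ is unbounded, and a single $T$-equivalence class contains infinitely many topological types.
\end{rem}

\section{The conformal field theory of a background}\label{cft}

By a \emph{conformal field theory} we mean a compact full vertex operator algebra in the sense of \cite{Mo} with modular invariant partition function. This is a space $\cH=\bigoplus\cH_{h,\bar h}$, with $h-\bar h\in\Z$, equipped with a vacuum, two Virasoro vectors, and fields $Y(a,z)$ which are series in $z$ and $\bar z$. The main axiom is that the matrix elements of
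$$Y(a_1,z_1)Y(a_2,z_2)a_3\ ,\quad Y(a_2,z_2)Y(a_1,z_1)a_3\ ,\quad Y(Y(a_1,z_1-z_2)a_2,z_2)a_3$$
are expansions of one single-valued real analytic function. Compactness means that the weights are bounded below and that $\bigoplus_{h+\bar h\le r}\cH_{h,\bar h}$ is finite-dimensional for all $r$. Isomorphisms preserve all this structure.

\bigskip

Let $L(\mu)$ be the irreducible integrable modules of $\hat\fg$ at level $\kappa$. Their lowest conformal weights are denoted by $h_\mu$. The WZW model of $G$ is
$$\cW=\bigoplus_\mu L(\mu^*)\otimes\overline{L(\mu)}\ ,$$
where a bar marks the antiholomorphic factor. It was constructed by Huang and Kong \cite{HK}; see \cite[Section 0.2]{Mo} for the comparison of the axioms. Its fields are sums $\sum_a\cI^a(z)\otimes\cI_a(\bar z)$ over dual bases of intertwining operators. The construction is natural in $(\fg,\kappa)$.

We write $\cF^U_x$ for the Fock module of charge $x$ over a Euclidean space $U$, and $Y_0$ for the free field vertex operators between these modules. Let $Q^*\subset\ft$ be the $\kappa$-dual of $Q$. Under the Heisenberg algebra of $\ft$ we have
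$$L(\mu)=\bigoplus_{x\in Q^*}M(\mu,x)\otimes\cF^\ft_x\ .$$
The vertex operator algebra $\cK=M(0,0)$ is the \emph{parafermion algebra}. A vector of $M(\mu,x)$ lying in degree $d$ of $L(\mu)$ has conformal weight $h_\mu+d-\frac12|x|^2\ge0$ for $\cK$. The character of $M(\mu,x)$ depends only on the orbit of $x$ under the affine Weyl group $W\ltimes Q$ \cite[Chapter 12]{Kac}. We get
$$\cW=\bigoplus_{x\in Q^*}\Omega_x\otimes\overline{\cF^\ft_x}\ ,\qquad
\Omega_x=\bigoplus_\mu L(\mu^*)\otimes\overline{M(\mu,x)}\ .$$
By \cite{Mo} the fields of $\cW$ factor as $Z\otimes Y_0(\bar z)$, where $Z$ maps $\Omega_x\otimes\Omega_{x'}$ to series with coefficients in $\Omega_{x+x'}$.

\bigskip

Let $X$ be a background. For $\gamma\in\Gamma$ we write $\gamma_+=x+y$ with $x\in\ft$ and $y\in\fa$. Since $\Gamma$ is integral and contains $Q$, we have $x\in Q^*$. We set
$$\cH_\gamma=\Omega_x\otimes\cF^\fa_y\otimes\overline{\cF^V_{\gamma_-}}\ .$$
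We choose a bimultiplicative $\epsilon:\Gamma\times\Gamma\to\{\pm1\}$ with commutator $(-1)^{(\gamma,\gamma')}$, and define fields on $\cH_\gamma\otimes\cH_{\gamma'}$ by
\begin{equation}\label{fields}
Y=\epsilon(\gamma,\gamma')\;Z\otimes Y_0(z)\otimes Y_0(\bar z)\ .
\end{equation}
This exchange of free field factors is the method of \cite{FR}, \cite{Mo}.

\begin{prop}\label{exist}
Formula \eqref{fields} induces the structure of a conformal field theory on
$$\cH(X)=\bigoplus_{\gamma\in\Gamma/Q}\cH_\gamma\ .$$
Up to isomorphism it is independent of the choices.
\end{prop}
\begin{proof}
We first consider $\tilde\cH=\bigoplus_{\gamma\in\Gamma}\cH_\gamma$. The conformal spins in $\cH_\gamma$ are congruent to $\frac12(\gamma,\gamma)$ modulo $\Z$, so they are integers. Put $z_3=0$ and $z_{ij}=z_i-z_j$. Each matrix element in the main axiom is the product of the corresponding matrix element of $\cW$ between Heisenberg vacuum vectors, a sign from $\epsilon$, a Laurent polynomial in the $z_{ij},\bar z_{ij}$, and
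$$\prod_{i<j}z_{ij}^{\la y_i,y_j\ra}\;\bar z_{ij}^{\la\gamma_{i,-},\gamma_{j,-}\ra-\la x_i,x_j\ra}\ .$$
The two exponents differ by the integer $(\gamma_i,\gamma_j)$. Hence this function is single-valued. Exchanging the first two fields multiplies it by $(-1)^{(\gamma_1,\gamma_2)}$, and $\epsilon$ cancels this sign. So the main axiom follows from that of $\cW$. The vacuum and Virasoro axioms hold factor by factor.

The algebra $L(0)$ contains the lattice vertex algebra of $Q$ (see \cite[Section 3]{ADJR}). Its exponentials give vectors $e_q\in\Omega_q\subset\cH_{(q,0)}$ of weight $(0,0)$ whose fields in $\tilde\cH$ are constant and invertible. By the main axiom they are central. Since $Q$ is free, we can rescale them so that $e_qe_{q'}=e_{q+q'}$. We define $\cH(X)$ as the quotient of $\tilde\cH$ by the ideal generated by the $e_q-1$. It is compact, because $\gamma\mapsto(y,\gamma_-)$ has finite kernel and discrete image on $\Gamma/Q$. Two choices of $\epsilon$ differ by a $\C^*$-valued coboundary. Two choices of the $e_q$ differ by a character of $Q$, which extends to $\Gamma$. Both changes are absorbed by rescaling the $\cH_\gamma$.

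For $x\in Q^*/Q$ let $\chi_x(\tau)$ be the character of $\Omega_x$, and let $\Theta_x(\tau,u)$, $u\in\ft_\C$, be the character of $\bigoplus_{q\in Q}\cF^\ft_{x+q}$. The $\Theta_x$ are linearly independent in $u$. Up to the usual common factor of automorphy they transform under a unitary representation of $SL_2(\Z)$, and the partition function $\sum\chi_x\overline{\Theta_x}$ of $\cW$ is invariant \cite[Chapter 13]{Kac}. So the $\chi_x$ transform like the $\Theta_x$. The Narain partition function of $\Gamma$ has the form $\sum\Theta_x\nu_x$ with $\nu_x$ independent of $u$, and it is invariant by Poisson summation. Hence so is $\sum\chi_x\nu_x$, the partition function of $\cH(X)$.
\end{proof}

\begin{rem}
This is the usual quantization of strings on the quotient $E$. The summands with $w=0$ form the $\pi$-invariant part of the theory on $G\times\fa$. Those with a fixed winding $w$ lie in the sector twisted by $\exp(w)$, and their momenta $p$ are selected by the holonomy of the gerbe. For $E=G$ we recover $\cW$, and for trivial $G$ the Narain theory of a flat torus. If $\fa=0$ and $\pi$ is central, the selection rule is $\la x,v\ra=b(w,v)+\frac12\la w,v\ra$ modulo $\Z$. This gives the state space of the WZW model of $G/\pi$, with its discrete torsion \cite{FGK}, \cite{KS}.
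\end{rem}

\section{The Torelli theorem}\label{torelli}

\begin{theorem}\label{main}
Let $X$ and $X'$ be backgrounds.
\begin{enumerate}
\item If $X$ and $X'$ are $T$-equivalent, then $\cH(X)\cong\cH(X')$.
\item If all levels of $X$ and $X'$ are at least five and $\cH(X)\cong\cH(X')$, then $X$ and $X'$ are $T$-equivalent.
\end{enumerate}
\end{theorem}

The algebra $\cK$ is the tensor product of the parafermion algebras $\cK_i$ of the simple factors, and its modules factor accordingly. We use the following results.

\begin{fact}\label{facts}
Let $\fg$ be simple of level $k$.
\begin{enumerate}
\item \cite{DW} The algebra $\cK$ is generated by vectors $\omega_\alpha$ and $W_\alpha$, indexed by the positive roots. They are the Virasoro vector and a primary vector of weight three of the parafermion algebra of the subalgebra $\mathfrak{sl}_2$ belonging to $\alpha$.
\item \cite{ADJR} The module $M(\mu,x)$ is irreducible if $\kappa(x,\cdot)-\mu$ lies in the root lattice, and zero otherwise. If $M(\mu,x)\cong M(\mu',x')\ne0$, then either $\mu'=\mu$ and $x'-x\in Q$, or $\mu'$ is the image of $\mu$ under a nontrivial element of the centre of $G$.
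\item \cite{LLS} For $k\ge3$ every automorphism of $\cK$ is induced by an automorphism of the root system.
\end{enumerate}
\end{fact}

In the second statement the centre acts by symmetries of the affine Dynkin diagram which move the affine node. So in the second case we have
\begin{equation}\label{current}
(\mu',\theta)\ge k-(\mu,\theta)\ ,
\end{equation}
where $\theta$ is the highest root.

\begin{lem}\label{gap}
Assume that all levels are at least five.
\begin{enumerate}
\item If $M(\mu,x)$ contains a nonzero vector of weight zero, then either $\mu=0$ and $x\in Q$, or $h_\mu>1$.
\item Let $x\in Q^*\setminus Q$ with $|x|^2\in2\Z$. Then the weights of $M(0,x)$ are at least $2$, and those of $M(\theta_i,x)$ are at least $h_{\theta_i}+1$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with 2. Let $\xi=\sum\xi_i$ be the weight $\kappa(x,\cdot)$. We may assume that it lies in the root lattice. Using the affine Weyl group, we may also assume that each $\xi_i$ is dominant with $(\xi_i,\theta_i)\le k_i$. Let $m_i$ be the least number of roots with sum $\xi_i$, and put
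$$\delta_i=m_i-\frac{(\xi_i,\xi_i)}{2k_i}\ .$$
We have $(\xi_i,\xi_i)\le m_i(\xi_i,\theta_i)\le m_ik_i$ and $(\xi_i,\xi_i)\le2m_i^2$. Hence
$$\delta_i\ge m_i/2\ ,\qquad\delta_i\ge m_i-m_i^2/k_i\ .$$
So $\delta_i=0$ for $m_i=0$, $\frac12<\delta_i<1$ for $m_i=1$, and $\delta_i>1$ for $m_i\ge2$. The sum $\delta=\sum\delta_i$ is a positive integer which cannot equal $1$. Thus $\delta\ge2$. The weight $\xi$ occurs in $L(0)$ only in degrees $\ge\sum m_j$, and in $L(\theta_i)$ only in degrees $\ge\sum m_j-1$. This gives 2.

For 1.\ we may assume that $\fg$ is simple. The case $\mu=0$ follows, at every level, from $\delta_i\ge m_i/2$. In general, a weight $\xi$ in degree $d$ of $L(\mu)$ satisfies $(\xi,\xi)-2kd\le(\mu,\mu)$ by \cite[Proposition 11.4]{Kac}. So the weights of $M(\mu,x)$ are at least
$$h_\mu-\frac{(\mu,\mu)}{2k}=\frac1{2k(k+h^\vee)}\sum_{\alpha>0}(\mu,\alpha)\bigl(k-(\mu,\alpha)\bigr)\ .$$
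All terms are nonnegative. If they vanish and $\mu\ne0$, then $(\mu,\theta)=k$. Hence $(\mu,\mu)\ge k^2/2$ and $h_\mu\ge k/4>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $\Omega_x$ is natural in $(G,T_G,\kappa)$, and the Fock modules are natural under isometries. So maps $\varphi,\psi$ as in Proposition \ref{crit} induce an isomorphism $\cH(X)\cong\cH(X')$. This proves the first assertion.

For the second let $\Phi:\cH\to\cH'$ be an isomorphism, where $\cH=\cH(X)$ and $\cH'=\cH(X')$. The zero modes of holomorphic and antiholomorphic currents are derivations which preserve the finite-dimensional weight spaces. Their exponentials generate the \emph{inner} automorphisms. The plan is as follows:
\begin{enumerate}
\item We match the holomorphic currents.
\item We match the antiholomorphic Heisenberg algebras.
\item We show that $\Phi$ then preserves the parafermion algebras.
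\item We read off the lattice.
\end{enumerate}

\centerline{1.}
\medskip

By Lemma \ref{gap}.1 only summands with $\mu=0$, $x\in Q$ and $\gamma_-=0$ contribute to $\cH_{1,0}$. Therefore
$$\cH_{1,0}=\fg_\C\oplus\fl\ ,$$
where $\fl$ is the weight one Lie algebra of the vertex algebra of the even lattice $\Gamma\cap(\fa\oplus0)$. It is reductive with Cartan subalgebra $\fa_\C$, and its simple ideals have level one. So $\fg_\C$ is the sum of the simple ideals of level greater than one. It follows that $\Phi$ maps $\fg_\C$ to $\fg'_\C$, preserving levels, and $\fl$ to $\fl'$.

After composing with an inner automorphism, $\Phi|_{\fg_\C}$ comes from an isometric isomorphism $(G,T_G)\to(G',T_{G'})$, and $\Phi(\fa_\C)=\fa'_\C$. Replacing $X'$ by an isomorphic background, we may assume that $G=G'$ and that $\Phi$ is the identity on $\fg_\C$.

\medskip
\centerline{2.}
\medskip

The abelian subalgebra $V_\C\subset\cH_{0,1}$ acts diagonalizably, with weights $\gamma_-$. Its centralizer comes from the summands with $\mu=0$ and $\gamma=(x,0)$. Here $|x|^2$ is even, since $\Gamma$ is even. By Lemma \ref{gap}.2 and $\cK\cap\cH_{0,1}=0$, the centralizer is $V_\C$ itself. Thus $V_\C$ is a Cartan subalgebra. After a further inner automorphism, which fixes all holomorphic currents, we have $\Phi(V_\C)=V'_\C$.

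The real subspaces $\fa$ and $V$ consist of the elements whose zero modes have real spectrum, and their inner products are given by the operator product. So $\Phi$ induces isometries $\psi_+:\fa\to\fa'$ and $\psi_-:V\to V'$.

\medskip
\centerline{3.}
\medskip

Let $\mathcal P_i\subset\cH$ be the space of vectors of weight $(h_{\theta_i},h_{\theta_i})$ which lie in the $L(\theta_i)$-isotypic part for the holomorphic algebra $\hat\fg$ and have charge zero under $\fa$ and $V$. By the first two steps, $\Phi(\mathcal P_i)=\mathcal P'_i$.

Only summands with $\gamma=(x,0)$ can contribute to $\mathcal P_i$, and Lemma \ref{gap}.2 excludes $x\notin Q$. The lowest weight space of $M(\theta_i,0)$ is $\ft_{i,\C}$. Hence
$$\mathcal P_i=\fg_{i,\C}\otimes\overline{\ft_{i,\C}}\subset\Omega_0\ .$$
These are the quantum versions of the functions $gT_G\mapsto\kappa(Y,\mathrm{Ad}(g)h)$ on $B$, for $Y\in\fg_i$ and $h\in\ft_i$.

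The space $\Omega_0$ is a subalgebra of $\cW$, of $\cH$ and of $\cH'$, with the same fields in each. By Proposition \ref{generate} below, $\cK_i$ is the part of holomorphic weight zero of the subalgebra generated by $\fg_i$ and $\mathcal P_i$. So $\Phi$ restricts to an automorphism of each $\cK_i$. By Fact \ref{facts}.3 there is an automorphism $\tau$ of $(G,T_G)$, preserving each simple factor, which induces $\Phi|_\cK$.

\medskip
\centerline{4.}
\medskip

Let $\gamma=(x+y,\gamma_-)\in\Gamma$. Choose $\mu$ congruent to $\kappa(x,\cdot)$ modulo the root lattice such that each $\mu_i$ is zero or minuscule. Then $(\mu_i,\theta_i)\le1$. The irreducible $\cK$-module $M(\mu,x)$ occurs in the multiplicity space of $L(\mu^*)\otimes\cF_y\otimes\overline{\cF_{\gamma_-}}$ in $\cH$. Applying $\Phi$, we find an element
$$\gamma'=(x'+\psi_+y,\ \psi_-\gamma_-)\in\Gamma'\quad\text{with}\quad M(\mu,x')\cong M(\tilde\mu,\tau x)\ ,$$
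where $\tilde\mu$ is the dominant weight conjugate to $\tau\mu$.

We apply Fact \ref{facts}.2 to each factor. Its second case is excluded by \eqref{current}, because $(\tilde\mu_i,\theta_i)\le1<k_i-1$. So $x'-\tau x\in Q$. Since $Q\subset\Gamma'$, the isometry $(\tau\oplus\psi_+)\oplus\psi_-$ maps $\Gamma$ into $\Gamma'$. It is onto because both lattices are unimodular. Proposition \ref{crit} finishes the proof.
\end{proof}

Each $T$-duality along a circle induces an isomorphism of twisted $K$-groups which changes the degree by one \cite{BEM}, \cite{BS}. We obtain:

\begin{kor}
For backgrounds with all levels at least five, the isomorphism class of $\cH(X)$ determines the dimension of $E$, the flag manifold, the levels, and, up to a shift of degree, the twisted $K$-theory $K^*(E,H)$.
\end{kor}

\begin{rem}\label{sharp}
If $G$ and $G'$ are simple, it suffices to assume $k\ge5$ for $X$ alone. Indeed, suppose that $\Phi^{-1}(\fg'_\C)\subset\fg_\C\oplus\fl$ projects to zero in $\fg_\C$. Then $\Phi(\fg_\C)$ is an ideal in the Lie algebra of currents commuting with $\hat\fg'$. This algebra is $\fl'$, whose simple ideals have level one, a contradiction. So the projection is injective, and $k'\ge k$.

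In this form the bound is sharp. The well-known conformal embedding of $\widehat{\mathfrak{su}}(2)$ at level four in $\widehat{\mathfrak{su}}(3)$ at level one identifies the WZW models of $SO(3)$ and $SU(3)$, and these groups have different dimensions.
\end{rem}

\section{The group structure of the Langlands dual}\label{lang}

Let $K=G/\pi$ be a compact connected semisimple group which is simply laced, and let all levels be two. Then $\frac12\kappa$ is the basic form, which identifies coroots with roots. It pairs $Q$ and $\Lambda$ integrally. By Proposition \ref{gerbes} there is a unique geometric gerbe $H$ on $K$ with curvature $\lambda$ and $b=0$.

Let $\hat K$ be the set of pairs consisting of a coset $gT\subset K$ and an isomorphism class of flat trivializations of $H$ on it. Let $\mathcal G$ be the group of pairs $(g,\phi)$, where $g\in G$ and $\phi$ is an isomorphism class of automorphisms of the geometric gerbe $H$ covering left translation by $g$. It acts on $\hat K$ by transport of trivializations. These objects involve only data on $K$. The second part of the following theorem answers the question at the end of \cite[Section 8]{BN} for simply laced groups.

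\begin{theorem}
\begin{enumerate}
\item The geometric $T$-dual $\hat K$ of $(K,H)$ along $T$ is the Langlands dual group $K^L$, with its gerbe of level two with $b=0$. The WZW models of $K$ and $K^L$ with these gerbes are isomorphic.
\item The transformations of $\hat K$ induced by $\mathcal G$ are exactly the left translations of $K^L$. Thus, if $\sigma_0\in\hat K$ is the identity, the multiplication of $K^L$ is
$$(a\,\sigma_0)\cdot(a'\sigma_0)=(aa')\,\sigma_0\ ,\qquad a,a'\in\mathcal G\ .$$
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{dual} the dual has $b'=0$ and $\Lambda'=2\Lambda^*$, the dual of $\Lambda$ for the basic form. So $\Lambda'/Q$ is central. The group $G/(\Lambda'/Q)$ has character lattice $\Lambda$, and its roots are the coroots of $K$. Hence it is $K^L$, in agreement with \cite{DvE}, \cite{BN}. The isomorphism of WZW models follows from Proposition \ref{crit} and Theorem \ref{main}.1.

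The maximal torus of $K^L$ is $T'=\Hom(\Lambda,\R/\Z)$, and the centre is $Z=\Hom(\pi,\R/\Z)$. Left translations preserve $\lambda$ and $b$. So by Proposition \ref{gerbes} there is an exact sequence
$$1\to Z\to\mathcal G\to G\to1\ ,$$
in which $Z$ is the group of flat line bundles on $K$.

Given $(g,\phi)\in\mathcal G$, we choose in the same way an automorphism $\phi'$ of $H'$ covering $g$. The form $\rho$ is left invariant. So the transport of $u$ by $(\phi,\phi')$ differs from $u$ by a flat line bundle on $K\times_BK^L$. Its holonomy along the fibres $T$ is constant. Hence there is an element $t\in T'$ with
$$(g,\phi)\,\sigma(e')=\sigma(g\,e'\,t)\qquad\text{for all }e'\in K^L\ .$$
The assignment $(g,\phi)\mapsto t$ is a homomorphism, and it maps $Z$ onto $Z$. It therefore induces a homomorphism $G\to T'/Z$, which is trivial because $G$ is perfect. So $t$ is always central, and $(g,\phi)$ acts as left translation by $gt$. Every left translation occurs.
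\end{proof}

Groups which are not simply laced fit into a similar statement at level one. Let $G$ be simple, $E=G$, and $q(w)=\frac12\kappa(w,w)$. The metaplectic double cover attached to the quadratic form $q$ has a dual group \cite{FL}, \cite{McN}. Its character lattice and its roots are
$$Y=\{w\in Q\mid\kappa(w,Q)\subset2\Z\}\ ,\qquad\frac2{\gcd(2,q(\alpha^\vee))}\,\alpha^\vee\ .$$
By \eqref{bq} the lattice $Y$ is the radical of $b$. If $b\ne0$, the gerbe has no flat trivializations on the fibres, an obstruction found in \cite[Section 7]{BN}. However, $\Gamma\cap\{p=0\}\cong Y$ is always a frame. It defines a background $X^\dagger$ which is $T$-equivalent to $G$ and has total space $G/\pi^\dagger$.

\begin{prop}
The subgroup $\pi^\dagger$ is central if and only if either $k=2$ and $G$ is simply laced, or $k=1$ and $G\ne G_2$. In these cases $G/\pi^\dagger$ is the compact form of the dual group of the metaplectic double cover.
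\end{prop}
\begin{proof}
The frame consists of the vectors $(\frac12w,-\frac12w)$ with $w\in Y$. So the characters of the structure torus of $X^\dagger$ are the linear forms $\frac12\kappa(w,\cdot)$, $w\in Y$. The subgroup $\pi^\dagger$ is central if and only if every root is such a character. The root $\alpha$ corresponds to $w=2\alpha^\vee/q(\alpha^\vee)$, and $\kappa(w,Q)=2\alpha(Q)\subset2\Z$. Coroots are primitive in $Q$, so $w\in Y$ if and only if $q(\alpha^\vee)\le2$. Now $q(\alpha^\vee)$ equals $k$ for short coroots, and $2k$ or, for $G_2$, $3k$ for long ones. This gives the list of cases, and in these cases the root datum is the one displayed above.
\end{proof}

\section{A technical result}\label{tech}

\begin{prop}\label{generate}
Let $\fg$ be simple of level $k\ge5$. Let $\mathcal S\subset\Omega_0$ be the subalgebra generated by the holomorphic currents $\fg_\C$ and by $\fg_\C\otimes\overline{\ft_\C}\subset L(\theta)\otimes\overline{M(\theta,0)}$. Then the part of $\mathcal S$ of holomorphic weight zero is $\cK$.
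\end{prop}
\begin{proof}
Since $\mathcal S$ is stable under $\hat\fg$, we have $\mathcal S=\bigoplus L(\mu^*)\otimes\overline{S(\mu)}$ with $S(\mu)\subset M(\mu,0)$. We must show that the vertex subalgebra $S=S(0)$ equals $\cK$. In this proof a subscript on $S$ or $\cK$ denotes the conformal weight.

The fields of $\cW$ are $\sum\cI^a\otimes\cI_a$, and an intertwining operator is determined by its matrix elements between lowest weight spaces. Taking such matrix elements in the holomorphic factor shows that the family $S(\mu)$ is closed under all intertwining operators of $\hat\fg$.

For $r\le4$ and $|z_1|>\dots>|z_r|>0$ we consider linear combinations $\Psi$ of composites of intertwining operators
$$v_1\otimes\dots\otimes v_r\mapsto\cI_1(v_1,z_1)\cdots\cI_r(v_r,z_r)\mathbf 1\ ,\qquad v_j\in\fg_\C\subset L(\theta)\ ,$$
with values in the completion of $L(0)$. As $k\ge4$, the fusion product of two adjoint representations agrees with their tensor product \cite{FZ}. So the vacuum components of these composites span the invariant solutions of the Knizhnik--Zamolodchikov equation. In particular, at given $z_j$ every invariant functional $\beta$ on $\fg_\C^{\otimes r}$ is the vacuum component of some $\Psi$. For $m\ge0$ and $Y\in\fg_\C$ we have
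\begin{equation}\label{ward}
Y(m)\Psi(v)=\Psi\Bigl(\sum_jz_j^mY_j\,v\Bigr)\ ,
\end{equation}
where $Y_j$ acts on the $j$-th factor. For $h\in\ft_\C$ all homogeneous components of $\Psi(h^{\otimes r})$ lie in $S$.

We choose root vectors with $(e_\alpha,e_{-\alpha})=1$. Modulo $\sum_{m>0}\ft(-m)L(0)$, which is orthogonal to $\cK$ for the invariant bilinear form, the vectors $\omega_\alpha$ and $W_\alpha$ of \cite{DW} are nonzero multiples of
$$u_\alpha=e_\alpha(-1)e_{-\alpha}(-1)\mathbf 1\ ,\qquad
u'_\alpha=\bigl(e_\alpha(-2)e_{-\alpha}(-1)-e_\alpha(-1)e_{-\alpha}(-2)\bigr)\mathbf 1\ .$$
The $\omega_\alpha$ span $\cK_2$, and the form is nondegenerate on $\cK$.

\medskip
\emph{Weight two.} Suppose that $\sum_{\alpha>0}c_\alpha u_\alpha$ is orthogonal to $S_2$. We pair it with $\Psi(h^{\otimes r})$ using \eqref{ward}. For fixed $\beta$ the result is a polynomial in the $z_j$ which vanishes identically. Its coefficient of $z_1z_2$ gives
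$$\sum_{\alpha>0}c_\alpha\,\alpha(h)^2\bigl(\beta(e_\alpha,e_{-\alpha},h,\dots,h)+\beta(e_{-\alpha},e_\alpha,h,\dots,h)\bigr)=0\ .$$
We take $\beta=(v_1,v_2)$ and $\beta=([v_1,v_3],[v_2,v_4])$ and get
$$\sum c_\alpha\,\alpha(h)^2=0\ ,\qquad\sum c_\alpha\,\alpha(h)^4=0\ .$$
Suppose that some coefficient is nonzero, and let $\eta$ be a longest root with $c_\eta\ne0$. For $h=\eta^\vee$ all other contributing roots have $|\alpha(h)|\le1$. Subtracting the two equations gives $12c_\eta=0$, a contradiction. Hence $S_2=\cK_2$, and $S$ contains all $\omega_\alpha$.

\medskip
\emph{Weight three.} For $\beta=([v_1,v_2],v_3)$, formula \eqref{ward} shows that the pairing of $u'_\alpha$ with $\Psi(h^{\otimes3})$ is
$$\sum_{i\ne j}(z_i^2z_j-z_iz_j^2)\,\beta\bigl((e_\alpha)_i(e_{-\alpha})_j\,h^{\otimes3}\bigr)
=\pm2\,\alpha(h)^3\,z_{12}z_{13}z_{23}\ .$$
So $S_3$ is not orthogonal to $W_\alpha$.

The operator $L_0^\alpha$ of $\omega_\alpha$ is symmetric and diagonalizable, and it preserves $S_3$. We claim that its eigenspace $D\subset\cK_3$ for the eigenvalue $3$ is spanned by $L_{-1}\omega_\alpha$ and $W_\alpha$. Granting this, $S_3\cap D$ is not orthogonal to $W_\alpha$, and it contains $L_{-1}\omega_\alpha$, which is orthogonal to the primary vector $W_\alpha$. Hence $S_3\cap D=D$, and Fact \ref{facts}.1 gives $S=\cK$.

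To prove the claim consider the subalgebra $\widehat{\mathfrak{sl}}_2$ belonging to $\alpha$, of level $k_\alpha$. Let $U\subset L(0)$ be the space of vectors which are killed by $\ker\alpha\subset\ft$ and on which the Sugawara operator $L_0$ of $\widehat{\mathfrak{sl}}_2$ agrees with that of $\hat\fg$. It is an integrable $\widehat{\mathfrak{sl}}_2$-module containing $D$. A highest weight vector in $U$ has weight $j\alpha$ with $0\le2j\le k_\alpha$, and degree
$$d=\frac{j(j+1)}{k_\alpha+2}\le\frac j2\ .$$
On the other hand, $j\alpha$ is a sum of at most $d$ roots, each of length at most $\sqrt3\,|\alpha|$. So $j\le\sqrt3\,d$, which forces $j=d=0$. Thus $U$ is the vacuum module of $\widehat{\mathfrak{sl}}_2$. Hence $D$ is the weight three space of its parafermion algebra, which is two-dimensional.
\end{proof}

\section{Conventions}

We collect the normalizations on which the factors of two depend.
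\begin{enumerate}
\item Geometric gerbes are classified by their holonomy, a homomorphism $\hol:Z_2(E)\to\R/\Z$ with $\hol(\partial c)=\int_c\lambda$ (see \cite{Br}). The trivial gerbe with curving $\rho$ is $I_\rho$. Two isomorphisms of geometric gerbes differ by a flat line bundle.
\item The basic inner product gives short coroots the squared length $2$. We write $(\,,)$ for it on $\fg_\C$, and for the dual form on weights, so that $(\theta,\theta)=2$. The dual Coxeter number is $h^\vee$.
\item Dual lattices are taken with respect to $\la\,,\ra$, inside the span of the lattice. The Fock module $\cF_x$ has lowest weight $\frac12|x|^2$, so the self-dual circle has squared length $2$.
\item $\la A'\wedge A\ra(Y,Z)=\la A'(Y),A(Z)\ra-\la A'(Z),A(Y)\ra$.
\end{enumerate}

\end{document}
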